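# A short proof that Chordal Editing is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Marx proved that one can decide in time $2^{O(k\log k)}n^{O(1)}$ whether a graph can be made chordal by at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions, where $k=k_1+k_2+k_3$. We give a short, self-contained proof. The algorithm is a plain bounded search tree, and uses neither iterative compression nor clique trees.

## 1. Introduction

A *hole* is an induced cycle of length at least four. A graph is *chordal* if it has no hole.

**Theorem (Cao and Marx [3]).** *Given an $n$-vertex graph $G$ and integers $k_1,k_2,k_3\ge0$ with sum $k$, one can decide in time $2^{O(k\log k)}n^{O(1)}$ whether $G$ can be made chordal by deleting at most $k_1$ vertices, deleting at most $k_2$ edges and adding at most $k_3$ edges.*

**Previous work.** Cai [2] and Kaplan, Shamir and Tarjan [6] proved fixed-parameter tractability when only additions are allowed. Marx [8] proved it for deletions, using irrelevant vertices and Courcelle's theorem. For vertex deletion alone there are polynomial kernels [1, 5], and Guillemot [4] recently gave a compression algorithm that is single-exponential when the chordal part has only induced paths of bounded length. To our knowledge, [3] contains the only previous proof of the theorem, and its bound is the best known.

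That proof uses iterative compression to obtain a small set $M$ with $G-M$ chordal. It then studies a shortest hole through a clique tree, three nested vertex sets, branches, simplicial sets and four types of junctions. This divides the hole into $O(k^3)$ segments and leads to $O(k^4)$-way branching. (These figures refer to the arXiv version.)

**What is new.** We replace this apparatus by one definition. A long subpath of a shortest hole, with ends $x$ and $y$, is a *tunnel* if $N[x]$, $N[y]$ and the component between them together induce a chordal graph. The proof then has two parts.

- If $4k$ well-separated long subpaths are not tunnels, then counting edges or applying the pigeonhole principle gives $O(k)$ deletions, one of which is unavoidable (Section 3). No set $M$ is needed.
- Otherwise, the hole consists of $O(k)$ tunnels and $O(k^2)$ further vertices. Inside a suitable tunnel, a solution can be replaced by a cheapest cut (Sections 4 and 5).

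As a by-product, the branching is only $O(k^3)$-way. The only outside tools are polynomial-time algorithms for shortest paths and minimum vertex cuts.

**Credit.** We keep several ideas of Cao and Marx: working with a shortest hole (Lemma 2(a,b)), exchanging one mixed cut for another, and finding such cuts by three-way branching. The ear construction in Section 3 follows Simonovits [9]. Kim and Kwon [7] adapted his method to holes in proving their Erdős–Pósa theorem, and use the word "tunnel" for a different object. Everything we need is proved below.

## 2. Branching sets and a shortest hole

An *operation* is a vertex or edge to be deleted, or a non-edge to be added. It *touches* the one or two vertices it consists of. For a set $X$ of operations, $G\circ X$ is the graph obtained by editing the pairs in $X$ and then deleting the vertices in $X$.

We call $X$ a *solution* if it respects the three budgets and $G\circ X$ is chordal. "Minimal" always refers to inclusion. A set $B$ of operations is a *branching set* if either there is no solution or some solution meets $B$.

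**Proposition.** *If $G$ is not chordal and $k\ge1$, a branching set of size $O(k^3)$ can be found in time $2^{O(k)}n^{O(1)}$.*

*Proof of the theorem.* Accept if $G$ is chordal, and otherwise reject if $k=0$. In the remaining case, compute a branching set. For each of its operations whose budget is positive, apply the operation, decrease that budget and recurse.

If a solution exists, one of the recursive instances has a solution. Conversely, the net effect of the operations along an accepting branch is a solution. The search tree has depth at most $k$ and degree $O(k^3)$, so the total time is $2^{O(k)}k^{3k}n^{O(1)}$. ∎

It remains to prove the proposition. We start with a standard fact.

**Lemma 1.** *Suppose that a graph $J$ can be made chordal by adding at most $q$ edges, and let $e$ be an edge of a cycle $C$ of $J$. Then $J[V(C)]$ has a cycle through $e$ of length at most $q+3$. In particular, if $J$ is chordal, then $e$ lies in a triangle of $J[V(C)]$.*

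*Proof.* A shortest cycle through $e$ in $J[V(C)]$ has no chord. In a chordal graph, a cycle of length $m$ has at least $m-3$ chords: split it along a chord and use induction. ∎

Let $H=v_1v_2\dots v_\ell$ be a shortest hole of $G$, and put $v_0=v_\ell$. To find it, compute for every induced path $uvw$ a shortest $u$–$w$ path avoiding $N[v]\setminus\{u,w\}$. This procedure also tests chordality in polynomial time.

If $\ell\le k+3$, the $O(k^2)$ operations within $V(H)$ form a branching set. **From now on, assume $\ell\ge k+4\ge5$.**

Let $A$ be the set of vertices adjacent to all of $H$. Say that $u$ *sees* $v$ if $v\in N[u]$. Call a cycle $C$ of $G$ *essential* if some vertex of $C$ lies in no triangle of $G[V(C)]$. Every hole is essential.

**Lemma 2.**

*(a) $A$ is a clique.*

*(b) The vertices of $H$ seen by a vertex $u\notin A$ lie among three consecutive vertices of $H$.*

*(c) Every solution deletes a vertex or an edge of every essential cycle.*

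*Proof.* (a) Two nonadjacent vertices of $A$ would form a hole of length four with $v_1$ and $v_3$.

(b) This is clear if $u\in V(H)$. Otherwise, let $m\ge1$ be the largest number of consecutive non-neighbours of $u$ on $H$. If $m\le\ell-4$, then these $m$ vertices, the two vertices flanking them, and $u$ form a hole of length $m+3<\ell$. Hence $m\ge\ell-3$.

(c) Suppose that a cycle $C$ of $G$ survives the deletions of a solution, and let $e$ be any edge of $C$. Apply Lemma 1 to the graph obtained by performing only the deletions. It gives a cycle through $e$ on at most $k+3<\ell$ vertices of $C$. These vertices induce a chordal subgraph of $G$, so by Lemma 1 again, $e$ lies in a triangle of $G[V(C)]$. Thus $C$ is not essential. ∎

**Definition.** An *arc* is a path $Q=v_i\dots v_j$ with $i\ge3$ and $i+20k\le j\le\ell$. Let $x=v_i$ and $y=v_j$ be its ends. Let $I_Q$ be the vertex set of the component of $G-(N[x]\cup N[y])$ that contains $v_{i+2},\dots,v_{j-2}$, and put
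$$W_Q=N[x]\cup I_Q\cup N[y].$$
The arc is a *tunnel* if $G[W_Q]$ is chordal, and is *bad* otherwise.

The ends of an arc are at distance at least three on $H$. Hence $N[x]\cap N[y]=A$ by Lemma 2(b).

## 3. Many bad arcs

**Lemma 3.** *Given $4k$ bad arcs at pairwise distance at least three on $H$, a branching set of size $O(k)$ can be found in polynomial time.*

*Proof.* By Lemma 2(b), a vertex outside $A$ sees at most one of the given arcs. Say that an arc $Q$ *leaks* if $I_Q$ meets $V(H)\setminus V(Q)$. One of the following two cases applies.

**Case 1: at least $k+1$ of the arcs do not leak.** Let $Q$ and $Q'$ be two such arcs, and let $x,y$ be the ends of $Q$. We claim that $W_Q\cap W_{Q'}=A$.

The set $W_{Q'}\setminus A$ is connected and contains $Q'$. None of its vertices sees $x$ or $y$. For vertices of $I_{Q'}$ this holds because $Q'$ does not leak, and the remaining vertices already see $Q'$. Therefore $W_{Q'}\setminus A$ lies in a single component of $G-(N[x]\cup N[y])$. This component is not $I_Q$, because $Q$ does not leak. The claim follows.

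Choose a hole in $G[W_Q]$ for each of $k+1$ such arcs $Q$. By Lemma 2(c), a solution deletes a vertex or edge of each of these holes. Some deleted element therefore belongs to two of them, and so lies within $A$. A hole has at most two vertices and one edge in the clique $A$. These vertices and edges, at most $3(k+1)$ in total, form a branching set.

**Case 2: at least $3k$ of the arcs leak.** For each such arc $Q$, let $P_Q$ be a shortest path in $G[I_Q]$ from $V(Q)$ to $V(H)\setminus V(Q)$. It meets $H$ only in its ends, and it has an inner vertex because $H$ is induced.

If a vertex $u$ of $P_Q$ sees a vertex $v$ of another given arc, then $v\in I_Q$. Since $P_Q$ is shortest, $u$ is one of its last two vertices. Hence $P_Q$ sees at most two of the other arcs. Repeatedly select a leaking arc and discard the other arcs seen by its path. This yields arcs $Q_1,\dots,Q_k$ with paths $P_1,\dots,P_k$ such that
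$$\text{no vertex of }P_r\text{ sees a vertex of }Q_s\quad\text{whenever }r<s.\tag{1}$$

Put $\Theta_0=H$. Obtain $\Theta_r$ from $\Theta_{r-1}$ by adding an *ear*: the part of $P_r$ from its start in $Q_r$ to its first return to $\Theta_{r-1}$. By (1), the second vertex of $P_r$ is not in $\Theta_{r-1}$. So each ear adds one more edge than it adds vertices. Consequently
$$|E(\Theta_k)|-|V(\Theta_k)|=k,$$
and the set $B$ of vertices of degree at least three in $\Theta_k$ has size at most $2k$.

*Every cycle $C$ of $\Theta_k$ is essential.* This is clear if $C=H$. Otherwise, take the least $r$ with $C\subseteq\Theta_r$. Then $C$ contains the whole $r$th ear, so it has vertices both in and outside $Q_r$. By (1), only three edges of $\Theta_r$ leave $V(Q_r)$: the first edge of this ear, and one edge of $H$ at each end of $Q_r$. The cycle $C$ uses two of them, so it contains an end $x$ of $Q_r$. No vertex of $P_r$ sees $x$, since $P_r$ lies in $I_{Q_r}$. No vertex of an earlier ear sees $x$, by (1). Thus the only neighbours of $x$ in $G[V(C)]$ are its two neighbours on $H$. They are nonadjacent, so $C$ is essential.

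Suppose that a solution deletes no vertex of $B$. Then each of its at most $k$ deletions lowers $|E|-|V|$ in $\Theta_k$ by at most one. What remains of $\Theta_k$ is nonempty, since $\ell>k$, and has at least as many edges as vertices. It therefore contains a cycle, contradicting Lemma 2(c). So $B$ is a branching set. ∎

## 4. Tunnels

Fix a tunnel $Q$ with ends $x,y$, and write $I=I_Q$. Define
$$L=(N(I)\cap N(x))\setminus A,\qquad R=(N(I)\cap N(y))\setminus A,\qquad O=V(G)\setminus N[I].$$
Then $L,A,R$ partition $N(I)$, which separates the inside $I$ from the outside $O$. Since $N[I]\subseteq W_Q$, the graphs $G[N[I]]$ and
$$F=G[L\cup I\cup R]$$
are chordal.

A *crossing* is a path in $F$ from $L$ to $R$. A *cut* is a set of vertices and edges of $F$, each touching $I$, whose deletion destroys all crossings. Cuts are nonempty, because $Q-\{x,y\}$ is a crossing.

**Lemma 4.** *The sets $L\cup A$ and $R\cup A$ are cliques. Every crossing has at least $k+6$ vertices.*

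*Proof.* Two nonadjacent vertices of $L\cup A$, joined by a shortest path through $I$, would form a hole with $x$ in $G[W_Q]$. The same argument applies to $R\cup A$ and $y$.

Let $P$ be a crossing. Suppose that no vertex of $P$ sees some inner vertex $z$ of $Q$. In the chordal graph $G[V(P)\cup V(Q)]$, the vertex $z$ has exactly two neighbours, and they are nonadjacent. But $z$ lies on a cycle of this graph, since $P$ connects the two parts of $Q-z$. This contradicts Lemma 1.

So $P$ sees all inner vertices of $Q$. By Lemma 2(b), $3|V(P)|\ge20k-1>3(k+5)$. ∎

If $Y$ is a cut, the cliques $L$ and $R$ lie in two different components of $F-Y$. Moreover,
$$\text{if }Y\text{ is minimal, its edges are exactly the edges of }F\text{ between these two components,}\tag{2}$$
because any other edge could be restored.

**Lemma 5 (exchange).** *Let $X$ be a minimal solution that touches $I$ but touches no vertex of $(N[x]\cup N[y])\setminus A$. Let $X_{\rm in}$ consist of the operations of $X$ that touch $I$, and let $X_{\rm out}=X\setminus X_{\rm in}$. Then:*

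*(a) $G\circ(X_{\rm out}\cup Y)$ is chordal for every minimal cut $Y$;*

*(b) $X_{\rm in}$ contains a cut.*

*Proof.* The surviving vertices of $A$ form a clique in $G\circ X$, as two nonadjacent ones would form a hole with $x$ and $y$. Hence $X_{\rm out}$ changes $G[N[I]]$ only by deleting vertices of $A$.

Let $Y$ be either empty or a minimal cut, and suppose that $G_Y=G\circ(X_{\rm out}\cup Y)$ has a hole $C$.

*The hole $C$ meets both $I$ and $O$.* It meets $I$ because $G_Y-I=(G\circ X)-I$ is chordal. Suppose that it avoids $O$. Since the surviving vertices of $A$ form a clique, $C-A$ is connected, so it lies in one component of $F-Y$. By (2), no edge of $Y$ has both ends on $C$. Then $C$ is a hole of $G[N[I]]$, which is impossible.

Now take a maximal subpath of $C$ within $I$, and one within $O$. The graph $G_Y$ has no edge between $I$ and $O$, so each subpath is flanked on $C$ by two vertices of $L\cup A\cup R$. These two vertices are distinct and nonadjacent, because $C$ is induced and meets both $I$ and $O$. By Lemma 4, one is in $L$ and the other is in $R$. Thus $C$ contains

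- a crossing in $F-Y$, and
- a *bypass*, meaning a path in $G\circ X$ from $L$ to $R$ with all inner vertices in $O$.

The first is impossible when $Y$ is a cut. This proves (a).

For (b), take $Y=\emptyset$. Since $X$ is minimal and $X_{\rm in}\neq\emptyset$, the graph $G_\emptyset$ does have a hole. So a bypass exists.

Let $J$ be $G\circ X$ without the added edges that touch $I$. Then $J$ has no edge between $I$ and $O$. Suppose that $X_{\rm in}$ contains no cut. Then some crossing survives in $J$; let $P$ be a shortest one. Its inner vertices $p_1,\dots,p_m$ lie in $I$, and $m\ge k+4$ by Lemma 4.

The path $P$, the bypass, and at most one edge in each of $L$ and $R$ form a cycle $C'$ of $J$. Since $P$ is shortest, $p_2,\dots,p_{m-1}$ have degree two in $J[V(C')]$. So every cycle through $p_1p_2$ in $J[V(C')]$ has length at least $m\ge k+4$. This contradicts Lemma 1, as $J$ can be made chordal by adding at most $k$ edges. ∎

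**Lemma 6.** *Given $a\le k_1$ and $b\le k_2$, in time $3^kn^{O(1)}$ we can find a minimal cut with at most $a$ vertices and at most $b$ edges, or determine that none exists.*

*Proof.* It suffices to find any cut within these bounds, since it can be made minimal greedily. Cuts without edges are handled by a minimum vertex cut computation.

For the other cuts, try every ordered pair $s,t$ of adjacent vertices of $F$. Start with $S=\{s\}$, $T=\{t\}$ and $D=\emptyset$. At all times, let $Y$ consist of $D$ and the edges between $S$ and $T$. While $|Y|\le k$ and some vertex of $F$ outside $S\cup T\cup D$ has neighbours in both $S$ and $T$, pick such a vertex and branch on adding it to $S$, $T$ or $D$. Each choice enlarges $Y$, so there are at most $3^k$ leaves. At each leaf, test whether $Y$ is a cut within the bounds.

To prove correctness, let $Y^*$ be a minimal cut within the bounds that contains an edge. Let $S^*\supseteq L$ and $T^*\supseteq R$ be the two components in (2), and start from an edge $st\in Y^*$ with $s\in S^*$. By (2), every neighbour of $S^*$ in $F$ lies in $S^*\cup T^*$ or is deleted by $Y^*$. Hence some branch maintains
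$$S\subseteq S^*,\qquad T\subseteq T^*,\qquad Y\subseteq Y^*.$$
At its leaf, no vertex of $F$ outside $S\cup T\cup D$ has neighbours in both $S$ and $T$.

Suppose that, at this leaf, $F-Y$ has an $S$–$T$ path. A shortest one has inner vertices $p_1,\dots,p_m$ with $m\ge2$. By construction $F[S\cup T]$ is connected, so the path closes to a cycle of $F$ through $S\cup T$. Now $p_1$ has no neighbour in $T\cup\{p_3,\dots,p_m\}$, and $p_2$ has no neighbour in $S$. So $p_1p_2$ forms a triangle with no vertex of this cycle, contradicting Lemma 1.

Thus $Y$ separates $S$ from $T$. Since $Y\subseteq Y^*$, each of $S^*$ and $T^*$ is connected in $F-Y$. So $Y$ separates $L$ from $R$, and is a cut within the bounds. ∎

## 5. Proof of the proposition

Pick bad arcs greedily. Put $m_0=0$. Given $m_r$, choose a bad arc $v_i\dots v_j$ with $i\ge m_r+3$ and $j$ as small as possible, and put $m_{r+1}=j$. Stop when there is no such arc, and let $h$ be the number of arcs chosen. They are at pairwise distance at least three on $H$, so if $h\ge4k$ we are done by Lemma 3.

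Assume $h<4k$, and put $m_{h+1}=\ell$. Let $Z$ be the set of vertices of $H$ within distance $20k$, along $H$, of one of $v_{m_0},\dots,v_{m_h}$. Then $|Z|=O(k^2)$.

For each $r\in\{0,\dots,h\}$ with $m_{r+1}-m_r>40k$, and each $d\in\{3,\dots,6k+3\}$, let
$$Q_{r,d}=v_{m_r+d}\dots v_{m_{r+1}-d}.$$
This is an arc because $d\le9k$, and it is a tunnel by the greedy choice. Let $B$ consist of:

1. the vertices of $Z$, and the edges of $H$ with an end in $Z$;
2. for each tunnel $Q_{r,d}$ and each $a\in\{0,\dots,k_1\}$, one element of the cut returned by Lemma 6 for the least $b\le k_2$ for which it finds a cut, if there is such a $b$.

There are $O(k^2)$ tunnels $Q_{r,d}$. So $|B|=O(k^3)$, and $B$ is computed in time $2^{O(k)}n^{O(1)}$.

To see that $B$ is a branching set, let $X$ be a minimal solution. By Lemma 2(c), $X$ deletes a vertex or an edge of $H$. Let $v_p$ be that vertex or an end of that edge. If $v_p\in Z$, then $X$ meets $B$. Otherwise
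$$m_r+20k<p<m_{r+1}-20k$$
for some $r$, and then $v_p\in I_{Q_{r,d}}$ for every $d$.

The solution $X$ touches at most $2k$ vertices. By Lemma 2(b), those outside $A$ see at most $6k$ vertices of $H$ in total. For our $r$, the $6k+1$ tunnels $Q_{r,d}$ have pairwise distinct ends. So one of them has neither end seen by a touched vertex outside $A$, and Lemma 5 applies to it.

By Lemma 5(b), $X_{\rm in}$ contains a cut, say with $a$ vertices and $b$ edges. For this tunnel and this $a$, we placed in $B$ an element of a minimal cut $Y$ with at most $a$ vertices and at most $b$ edges. The set $X_{\rm out}\cup Y$ therefore respects all three budgets. By Lemma 5(a) it is a solution, and it meets $B$. This proves the proposition, and with it the theorem. ∎

## References

[1] A. Agrawal, D. Lokshtanov, P. Misra, S. Saurabh and M. Zehavi. Feedback vertex set inspired kernel for chordal vertex deletion. *ACM Transactions on Algorithms* 15(1), 2018. arXiv:1707.04917.

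[2] L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. *Information Processing Letters* 58 (1996), 171–176.

[3] Y. Cao and D. Marx. Chordal editing is fixed-parameter tractable. *Algorithmica* 75 (2016), 118–137. Preliminary version in STACS 2014. arXiv:1405.7859.

[4] S. Guillemot. Towards a faster parameterized algorithm for Chordal Vertex Deletion. arXiv:2611.28948, 2026.

[5] B. M. P. Jansen and M. Pilipczuk. Approximation and kernelization for chordal vertex deletion. SODA 2017. arXiv:1605.03001.

[6] H. Kaplan, R. Shamir and R. E. Tarjan. Tractability of parameterized completion problems on chordal, strongly chordal, and proper interval graphs. *SIAM Journal on Computing* 28 (1999), 1906–1922.

[7] E. J. Kim and O. Kwon. Erdős–Pósa property of chordless cycles and its applications. *Journal of Combinatorial Theory, Series B* 145 (2020), 65–112. arXiv:1711.00667.

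[8] D. Marx. Chordal deletion is fixed-parameter tractable. *Algorithmica* 57 (2010), 747–768.

[9] M. Simonovits. A new proof and generalizations of a theorem of Erdős and Pósa on graphs without $k+1$ independent circuits. *Acta Mathematica Academiae Scientiarum Hungaricae* 18 (1967), 191–206.
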